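# Isometry of zero-dimensional Polish metric spaces is a complete orbit equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isometry of Polish metric spaces with distance set $A$ is Borel bireducible with a complete orbit equivalence relation whenever $A$ is dense in a right neighborhood of $0$. This completes the classification begun by Clemens and by Camerlo, Marcone and Motto Ros. It also solves the problem of Gao and Kechris on zero-dimensional spaces. The main tool is a complete metric space with rational distances that maps onto the Urysohn space in such a way that every isometry lifts. We deduce that every Polish group is a quotient of a zero-dimensional Polish group. Finally, we settle the remaining cases of the descriptive complexity of the classes of spaces with prescribed distances.

## 1. Introduction

A *Polish metric space* is a nonempty complete separable metric space. Let $D(X)$ be the set of distances realized in $X$, and let $\mathcal D$ be the family of all sets $D(X)$. Polish metric spaces are coded by the standard Borel space $F(\mathbb U)$ of nonempty closed subsets of the Urysohn space $\mathbb U$. For $A\in\mathcal D$ put
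$$\mathcal M_A=\{X\in F(\mathbb U):D(X)\subseteq A\},\qquad \mathcal M_A^\star=\{X\in F(\mathbb U):D(X)=A\}.$$
Write $\cong$ for isometry, and $\cong_A$, $\cong_A^\star$ for its restrictions to these classes. Borel reducibility and bireducibility are denoted by $\le_B$ and $\sim_B$.

An orbit equivalence relation of a Borel action of a Polish group is *complete* if every such relation is Borel reducible to it. For brevity, we call an equivalence relation *orbit-complete* if it is Borel bireducible with a complete one.

### Previous results

Gao and Kechris [10], and independently Clemens [4], proved that every orbit equivalence relation is Borel reducible to $\cong$. By [10], $\cong$ is orbit-complete. Gao and Kechris asked for the complexity of isometry on zero-dimensional spaces; see also [2, Question 7.1] and [13]. Clemens [4, 5] showed that it is strictly above countable graph isomorphism.

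Call $A$ *well-spaced* if $r<r'$ in $A$ implies $2r<r'$. Call it *dense near $0$* if it is dense in some interval $(0,r)$. Building on Clemens [5], Camerlo, Marcone and Motto Ros proved the following for $A\in\mathcal D$ [3, Theorem 5.7].

1. For $A$ well-founded and well-spaced, the relations $\cong_A^\star$ are Borel. They form a strictly increasing chain of length $\omega+1$, indexed by the order type of $A$.
2. If $A$ is ill-founded or not well-spaced, and is not dense near $0$, then $\cong_A^\star$ is bireducible with countable graph isomorphism.
3. If $A$ is dense near $0$ but contains no interval $[0,r)$, then $\cong_A^\star$ is strictly above countable graph isomorphism.
4. If $A$ contains an interval $[0,r)$, then $\cong_A^\star$ is orbit-complete.

The exact complexity in case 3 was left open, even for $A=\mathbb Q_{\ge0}$. To my knowledge, the best lower bounds in that case were those of Clemens: graph isomorphism and the equivalence relation of the density ideal. The relation ${\cong_A}\sim_B{\cong_A^\star}$ was known under additional hypotheses, for instance when $A$ is countable or not dense near $0$ [3, Theorems 5.8 and 5.10].

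### New results

**Theorem A.** *If $A\in\mathcal D$ is dense near $0$, then $\cong_A^\star$ and $\cong_A$ are orbit-complete.*

Combining this with items 1 and 2 above and with [3, Theorem 5.8(i)] gives the full classification.

**Corollary B.** *For every $A\in\mathcal D$ we have ${\cong_A}\sim_B{\cong_A^\star}$, and exactly one of the following holds.*

1. *$A$ is well-founded and well-spaced, and $\cong_A^\star$ belongs to the above chain of Borel relations.*
2. *$A$ is dense near $0$, and $\cong_A^\star$ is orbit-complete.*
3. *$A$ is of neither kind, and $\cong_A^\star$ is bireducible with countable graph isomorphism.*

The next theorem solves the problem of Gao and Kechris.

**Theorem C.** *Isometry is orbit-complete on the class of Polish metric spaces that have only rational distances and are homeomorphic to the Baire space $\omega^\omega$. For every $n\in\{0,1,2,\dots,\infty\}$, it is orbit-complete on the Polish metric spaces of topological dimension $n$.*

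These results answer all four open questions in [3, Section 6]. They rest on a lifting theorem.

**Theorem D.** *There are a Polish metric space $Z$ with only rational distances and a Lipschitz surjection $\pi:Z\to\mathbb U$ such that for every $g\in\operatorname{Iso}(\mathbb U)$ there is $h\in\operatorname{Iso}(Z)$ with $\pi h=g\pi$.*

**Corollary E.** *There is a zero-dimensional Polish group of which every Polish group is a topological quotient.*

Tsankov [14] proved that every Polish group is a quotient of an *almost* zero-dimensional Polish group. Ding [7] constructed a Polish group having all Polish groups as quotients, and Ding, Li and Peng [8] showed that such a group can be totally disconnected. Both properties are weaker than zero-dimensionality.

Our last result concerns the classes themselves. As in [3], completeness of sets refers to Borel reductions.

**Theorem F.** *Let $A\in\mathcal D$.*

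1. *If $A$ is uncountable, then $\mathcal M_A^\star$ is $\mathbf\Pi^1_2$-complete.*
2. *If $A$ is not Borel, then $\mathcal M_A$ is $\mathbf\Pi^1_2$-complete.*

In [3, Section 4] these conclusions were obtained for $\mathbf\Sigma^1_1$-complete $A$. That section also classifies $\mathcal M_A^\star$ for countable $A$ and $\mathcal M_A$ for Borel $A$. Theorem F settles all the remaining cases, with no determinacy assumption.

## 2. Standard facts

**(F1) Urysohn spaces.** The Polish metric space $(\mathbb U,\rho)$ has the following extension property: an isometric embedding into $\mathbb U$ of a subspace of a finite metric space extends to the whole finite space. Its isometry group is transitive. There is also a countable metric space $(V,\partial)$ with integer distances that has the same extension property for finite spaces with integer distances, namely their Fraïssé limit.

**(F2) The Gao–Kechris theorem** ([10]; see also [9, Chapter 14]). Both $\cong$ and the orbit equivalence relation $E_{\mathbb U}$ of $\operatorname{Iso}(\mathbb U)$ acting on $F(\mathbb U)$ are orbit-complete. Hence a restriction of $\cong$ is orbit-complete as soon as $E_{\mathbb U}$ is Borel reducible to it.

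**(F3) Borel families** ([3, Remark 2.1]). Call a family $(X_a)$ of Polish metric spaces, indexed by a standard Borel space, *Borel* if there are dense sequences $(x_i^a)_i$ in $X_a$ such that each map $a\mapsto d(x_i^a,x_j^a)$ is Borel. In that case there is a Borel map sending $a$ to an isometric copy of $X_a$ in $F(\mathbb U)$. This applies whenever $X_a$ is the completion of a nonempty subset of a fixed countable set, with membership and distances depending on $a$ in a Borel way.

**(F4) Distance sets** (Clemens [6]). A set $A\subseteq[0,\infty)$ belongs to $\mathcal D$ if and only if it is analytic, contains $0$, and either is countable or has $0$ as a limit point.

**(F5) Gluing** ([3, 3.2–3.4]). Let $X,Y$ be Polish metric spaces with base points $\bar x,\bar y$, and let $s>0$. Let $X\oplus_sY$ be their disjoint union, with
$$d(x,y)=\max\{d_X(x,\bar x),\,d_Y(y,\bar y),\,s\}\qquad(x\in X,\ y\in Y).$$
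This is a Polish metric space with distance set $D(X)\cup D(Y)\cup\{s\}$. Gluing a fixed $(Y,\bar y)$ to a Borel family, at the points $x_0^a$, gives a Borel family.

We also note that a space with only rational distances is zero-dimensional, since its balls of irrational radius are clopen.

## 3. The lifting theorem

The space $Z$ will be a $c_0$-product of rescaled copies of $V$. Suprema in such a product are attained, so completion creates no new distances. The density ideal used by Clemens has a similar $c_0$ structure.

The map $\pi$ will be generic among maps that are $1$-Lipschitz for a second, weaker metric of $\ell^1$ type. We prove that the generic map is unique up to an isometry of $Z$. The proof is an approximate back-and-forth argument, a method familiar from metric Fraïssé theory [1, 12].

### 3.1. The space and its boxes

Fix $o\in V$ and set
$$Z=\Big\{(z_n)_{n\ge1}: z_n\in V,\ \frac{\partial(z_n,o)}{n}\to0\Big\},$$
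$$d(z,w)=\sup_{n\ge 1}\frac{\partial(z_n,w_n)}n,\qquad \sigma(z,w)=\sum_{n\ge1}2^{-n}\partial(z_n,w_n).$$
Both are metrics, and $\sigma\le2d$ because $\sum n2^{-n}=2$. Topological notions and isometries of $Z$ always refer to $d$. Let $Z_0$ be the countable set of sequences that are eventually equal to $o$, and let $\mathbf o=(o,o,\dots)$.

**Lemma 3.1.** *The space $(Z,d)$ is complete, has only rational distances, and contains $Z_0$ as a dense subset.*

*Proof.* The nonnegative rationals $\partial(z_n,w_n)/n$ tend to $0$, so their supremum is attained. Replacing the coordinates of $z$ beyond the $N$-th by $o$ gives points of $Z_0$ that converge to $z$ as $N\to\infty$.

Let $(z^k)$ be a Cauchy sequence. For each $n$, the coordinate $z_n^k$ is eventually equal to some $z_n$. If $d(z^k,z^l)\le\varepsilon$ for all $k,l\ge k_0$, then $\sup_n\partial(z_n^k,z_n)/n\le\varepsilon$ for all $k\ge k_0$. In particular $\limsup_n\partial(z_n,o)/n\le\varepsilon$. Hence $z\in Z$ and $z^k\to z$. ∎

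A *box* is a set $B=\prod_{n\ge1}B[n]$, where each $B[n]\subseteq V$ is finite and nonempty, and $B[n]=\{o\}$ for all large $n$. Boxes are finite subsets of $Z_0$, and every finite subset of $Z_0$ lies in a box.

An *embedding* of a box $B$ is a map $u:B\to Z_0$ of the form $u(b)=(u[n](b_n))_n$, where each $u[n]:B[n]\to V$ preserves distances. Embeddings preserve both $d$ and $\sigma$. The image of an embedding is a box. Inverses and compositions of embeddings are embeddings.

A map $f$ from a subset of $Z$ to $\mathbb U$ is *short* if $\rho(fx,fy)\le\sigma(x,y)$ for all $x,y$ in its domain. Short maps are $2$-Lipschitz for $d$. A short map on $Z_0$ therefore extends uniquely to a short map on $Z$.

**Lemma 3.2.** *If $\emptyset\ne S\subseteq S'\subseteq Z_0$ are finite, then every short map $f$ on $S$ has a short extension to $S'$.*

*Proof.* It suffices to add one point $x\notin S$. For $y\in f(S)$ put
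$$k(y)=\min_{s\in S}\big(\sigma(x,s)+\rho(fs,y)\big)>0.$$
Then $|k(y)-k(y')|\le\rho(y,y')\le k(y)+k(y')$, where the second inequality uses that $f$ is short. By (F1) there is $y^*\in\mathbb U$ with $\rho(y^*,y)=k(y)$ for all $y\in f(S)$. Since $k(fs)\le\sigma(x,s)$, we may set $f(x)=y^*$. ∎

**Lemma 3.3.** *Let $B,C,K$ be boxes with $B\subseteq C\cap K$. Let $f:C\to\mathbb U$ and $p:K\to\mathbb U$ be short maps that agree on $B$. Then there are an embedding $u$ of $C$ fixing $B$ pointwise and a short extension $p'$ of $p$ to $K\cup u(C)$ such that $p'u=f$.*

*Proof.* For each $n$, form the free amalgam of the metric spaces $C[n]$ and $K[n]$ over $B[n]$. It has integer distances, so it embeds in $V$ by a map that is the identity on $K[n]$. This gives a distance-preserving map $u[n]:C[n]\to V$ that fixes $B[n]$ pointwise and satisfies
$$\partial(u[n]c,x)=\min_{b\in B[n]}\big(\partial(c,b)+\partial(b,x)\big)\qquad(c\in C[n],\ x\in K[n]).$$
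These maps define an embedding $u$ of $C$.

Since $B$ is a product, minimizers chosen separately in the coordinates form a point of $B$. Thus for $c\in C$ and $x\in K$ there is $b\in B$ with
$$\sigma(uc,x)=\sigma(c,b)+\sigma(b,x)\ge\rho(fc,fb)+\rho(pb,px)\ge\rho(fc,px).$$
Hence $p'=p\cup(fu^{-1})$ is well defined and short. ∎

### 3.2. Rich maps

Call a short map $\pi:Z\to\mathbb U$ *rich* if it has the following property.

> For all boxes $B\subseteq C$, every short $f:C\to\mathbb U$ with $f|_B=\pi|_B$, and every $\eta>0$, there is an embedding $u$ of $C$ that fixes $B$ pointwise and satisfies $\rho(\pi uc,fc)<\eta$ for all $c\in C$.

If $\pi$ is rich and $g\in\operatorname{Iso}(\mathbb U)$, then $g\pi$ is rich: apply the property of $\pi$ to $g^{-1}f$.

**Lemma 3.4.** *A rich map exists.*

*Proof.* We build boxes $K_0\subseteq K_1\subseteq\cdots$ with union $Z_0$, and short maps $p_m:K_m\to\mathbb U$, each extending the previous one. Start with $K_0=\{\mathbf o\}$ and any $p_0$. Fix an enumeration of $Z_0$ and a surjection $m\mapsto(k(m),j(m))$ from $\omega$ onto $\omega^2$ with $k(m)\le m$.

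Once $p_k$ is defined, consider the countably many pairs of boxes $B\subseteq C$ with $B\subseteq K_k$. For each pair, choose a countable dense subset of the separable space
$$\{f\in\mathbb U^C: f\text{ is short and }f|_B=p_k|_B\}.$$
List all the resulting triples $(B,C,f)$ as $\tau_{k,0},\tau_{k,1},\dots$.

To define $p_{m+1}$, apply Lemma 3.3 to $p_m$ and the triple $\tau_{k(m),j(m)}=(B,C,f)$. Then use Lemma 3.2 to extend the resulting map to a box $K_{m+1}$ that contains $K_m\cup u(C)$ and the $m$-th point of $Z_0$.

Let $\pi$ be the short extension of $\bigcup_m p_m$ to $Z$. For every listed triple $(B,C,f)$ there is an embedding $u$ of $C$ fixing $B$ pointwise with $\pi u=f$. Every box lies in some $K_k$, so the density of the chosen sets shows that $\pi$ is rich. ∎

The next lemma is the key step. It trades a small error in $\mathbb U$ for a small displacement in $Z$, by using a coordinate on which the given box is constant.

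**Lemma 3.5.** *Let $\pi$ be rich, let $B\subseteq C$ be boxes, and suppose that $B[n]$ is a singleton. Let $f:C\to\mathbb U$ be short, with $\rho(fb,\pi b)\le2^{-n}$ for all $b\in B$. Then for every $\eta>0$ there is an embedding $u$ of $C$ such that*
$$d(ub,b)=1/n\quad(b\in B),\qquad \rho(\pi uc,fc)<\eta\quad(c\in C).$$

*Proof.* Write $B[n]=\{v\}$. Adjoin to $C[n]$ a new point $*$ at distance $1+\partial(v,x)$ from each $x\in C[n]$. Embed this finite metric space in $V$ so that $*\mapsto v$. We obtain a distance-preserving map $t[n]:C[n]\to V$ with
$$\partial(v,t[n]x)=1+\partial(v,x).$$
For $m\ne n$ let $t[m]$ be the inclusion of $C[m]$ in $V$. This defines an embedding $t$ of $C$. For $b\in B$ and $c\in C$ we have $d(tb,b)=1/n$ and
$$\sigma(b,tc)=2^{-n}+\sigma(b,c)\ge\rho(\pi b,fb)+\rho(fb,fc)\ge\rho(\pi b,fc).$$
Therefore $\pi|_B\cup(ft^{-1})$ is a short map on $B\cup t(C)$. By Lemma 3.2 it extends to a short map $f^+$ on a box $C^+\supseteq B\cup t(C)$.

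Richness gives an embedding $w$ of $C^+$ that fixes $B$ pointwise and satisfies $\rho(\pi wx,f^+x)<\eta$ on $C^+$. Put $u=wt$. Then $\rho(\pi uc,fc)<\eta$ for $c\in C$. For $b\in B$ we have $d(ub,b)=d(wtb,wb)=d(tb,b)=1/n$. ∎

**Proposition 3.6.** *If $\pi_0$ and $\pi_1$ are rich, then $\pi_1h=\pi_0$ for some $h\in\operatorname{Iso}(Z)$.*

*Proof.* Write $\pi_k=\pi_{k\bmod2}$. We construct

- boxes $B_0\subseteq B_1\subseteq\cdots$ with union $Z_0$,
- integers $n_k\ge2^k$ with $B_k[n_k]=\{o\}$, and
- embeddings $u_k$ of $B_k$ with $u_k(B_k)\subseteq B_{k+1}$,

such that for all $b\in B_k$,
$$\rho(\pi_{k+1}u_kb,\ \pi_kb)\le2^{-n_k},\tag{1}$$
$$d(u_{k+1}u_kb,\ b)\le2^{-k}.\tag{2}$$

*First step.* Put $B_0=\{\mathbf o\}$ and $n_0=1$. Choose $v\in V$ with $\partial(o,v)>2\rho(\pi_1\mathbf o,\pi_0\mathbf o)$, and let $c=(v,o,o,\dots)$. The map $\mathbf o\mapsto\pi_1\mathbf o$, $c\mapsto\pi_0\mathbf o$ is short on the box $\{\mathbf o,c\}$. Since $\pi_1$ is rich, there is $z\in Z_0$ with $\rho(\pi_1z,\pi_0\mathbf o)<1/2$. Set $u_0(\mathbf o)=z$.

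*Inductive step.* Suppose that $B_k,n_k,u_k$ satisfy (1). Choose a box $B_{k+1}$ containing $B_k\cup u_k(B_k)$ and the $k$-th point of $Z_0$. Then choose $n_{k+1}\ge2^{k+1}$ with $B_{k+1}[n_{k+1}]=\{o\}$.

By the extension property of $V$, applied in each coordinate, $u_k^{-1}$ extends to an embedding $e$ of $B_{k+1}$. The box $C=e(B_{k+1})$ contains $B_k$. The map $f=\pi_{k+1}e^{-1}$ is short on $C$ and equals $\pi_{k+1}u_k$ on $B_k$. By (1), Lemma 3.5 applies to $\pi_k$, $B_k\subseteq C$ and $f$, with $n=n_k$ and $\eta=2^{-n_{k+1}}$. Let $u$ be the resulting embedding, and set $u_{k+1}=ue$.

For $b\in B_k$ we have $u_{k+1}u_kb=ub$, which gives (2). For $x\in B_{k+1}$ we have
$$\rho(\pi_{k+2}u_{k+1}x,\pi_{k+1}x)=\rho(\pi_kuex,fex)<2^{-n_{k+1}},$$
which is (1) for $k+1$.

*Passage to the limit.* For $b\in B_k$, (2) gives
$$d(u_{k+2}b,u_kb)\le d(u_{k+2}b,\,u_{k+2}u_{k+1}u_kb)+d(u_{k+2}u_{k+1}u_kb,\,u_kb)\le2^{-k}+2^{-k-1}.$$
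Hence $h_0=\lim_j u_{2j}$ and $h_1=\lim_j u_{2j+1}$ exist pointwise on $Z_0$. They preserve $d$, so they extend to isometric embeddings $Z\to Z$.

Write $h_k=h_{k\bmod2}$. Summing the last estimate gives $d(h_kb,u_kb)\le2^{1-k}$ for $b\in B_k$. Consequently, for $b\in B_k$,
$$d(h_{k+1}h_kb,b)\le d(h_kb,u_kb)+d(h_{k+1}u_kb,\,u_{k+1}u_kb)+d(u_{k+1}u_kb,b)\le2^{2-k}.$$
Let $k\to\infty$ through even values and through odd values. We find that $h_1h_0$ and $h_0h_1$ are the identity on $Z_0$, and hence on $Z$. So $h_0\in\operatorname{Iso}(Z)$. Finally, (1) for even $k$ and continuity give $\pi_1h_0=\pi_0$. ∎

**Proof of Theorem D.** Let $\pi$ be rich. For $g\in\operatorname{Iso}(\mathbb U)$, apply Proposition 3.6 with $\pi_0=g\pi$ and $\pi_1=\pi$. This gives $h\in\operatorname{Iso}(Z)$ with $\pi h=g\pi$. In particular, $\pi(Z)$ is invariant under the transitive group $\operatorname{Iso}(\mathbb U)$, so $\pi$ is onto. ∎

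**Proof of Corollary E.** The Polish group $\operatorname{Iso}(Z)$, with the topology of pointwise convergence, is a subspace of $Z^Z$. It is therefore zero-dimensional. Let $H$ be the closed subgroup of those isometries that preserve the continuous pseudometric $\rho(\pi z,\pi w)$. The formula $\theta(h)(\pi z)=\pi(hz)$ defines a continuous homomorphism $\theta:H\to\operatorname{Iso}(\mathbb U)$. By Theorem D it is onto.

By Ding [7], there is a Polish group $G$ of which every Polish group is a quotient. By Uspenskij [15], we may regard $G$ as a closed subgroup of $\operatorname{Iso}(\mathbb U)$. The zero-dimensional Polish group $\theta^{-1}(G)$ then has a continuous homomorphism onto every Polish group. These homomorphisms are open by the open mapping theorem for Polish groups. ∎

## 4. Coding with rational distances

Give $\omega^\omega$ its usual complete ultrametric $d'$, with values in $\{0\}\cup\{2^{-n}:n\in\omega\}$. Let $P=Z\times\omega^\omega$, with the complete rational-valued metric
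$$\delta\big((z,\alpha),(w,\beta)\big)=\min\big\{1,\ \max\{d(z,w),d'(\alpha,\beta)\}\big\},$$
and let $p(z,\alpha)=\pi(z)$. Then $p:P\to\mathbb U$ is continuous and onto. By Theorem D, every isometry of $\mathbb U$ lifts along $p$ to an isometry of $P$. The factor $\omega^\omega$ serves only to control the homeomorphism type.

**Proposition 4.1.** *There is a Borel family $(W_F)_{F\in F(\mathbb U)}$ of Polish metric spaces with only rational distances, each homeomorphic to $\omega^\omega$, such that*
$$F\mathrel{E_{\mathbb U}}F'\iff W_F\cong W_{F'}.$$

*Proof.* Enumerate the positive rationals as $(q_j)_{j\in\omega}$. Define nonempty symmetric open subsets of $P^2$ by
$$O_{2j}^F=\{(x,y):\rho(px,py)<q_j\},$$
$$O_{2j+1}^F=\{(x,y):\rho(px,F)<q_j\text{ and }\rho(py,F)<q_j\}.$$
Let $R_i^F$ be the closure of $O_i^F$. By continuity,
$$\rho(px,py)=\inf\{q_j:(x,y)\in R_{2j}^F\},\qquad \rho(px,F)=\inf\{q_j:(x,x)\in R_{2j+1}^F\}.\tag{3}$$

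Let $W_F$ be the disjoint union of the *pieces* $P$ and $\{i\}\times R_i^F$ for $i\in\omega$. Put $a_i=2+\frac1{i+2}$. Define a symmetric function $\Delta$ that equals $\delta$ on $P$ and satisfies
$$\begin{aligned}
\Delta\big((i,x,y),(i,x',y')\big)&=\max\{\delta(x,x'),\delta(y,y')\},\\
\Delta\big((i,x,y),(i',x',y')\big)&=4&&(i\ne i'),\\
\Delta\big((i,x,y),z\big)&=a_i+\min\{\delta(x,z),\delta(y,z)\}&&(z\in P).
\end{aligned}$$

*$W_F$ is a Polish metric space.* On each piece, $\Delta$ is a complete separable metric bounded by $1$. Distances between different pieces lie in $[2,4]$. This gives the triangle inequality for three points in three different pieces. If $w,w'$ lie in one piece and $w''$ in another, the definitions give
$$|\Delta(w,w'')-\Delta(w',w'')|\le\Delta(w,w')\le1\le\Delta(w,w'')+\Delta(w',w'').$$
So $\Delta$ is a metric, and it is clearly separable and rational-valued. It is complete because every Cauchy sequence eventually stays in one piece.

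*The homeomorphism type.* Membership in $R_i^F$ depends only on the $Z$-coordinates. Hence each piece is homeomorphic to the product of a nonempty space with $\omega^\omega$. The pieces are clopen, so compact subsets of $W_F$ have empty interior. Since $W_F$ is zero-dimensional, it is homeomorphic to $\omega^\omega$ by the Alexandrov–Urysohn theorem [11, Theorem 7.7].

*The family is Borel.* Fix a countable dense set $P_0\subseteq P$. The union of $P_0$ and the sets $\{i\}\times(O_i^F\cap P_0^2)$ is dense in $W_F$. Membership in this union is Borel in $F$, and the distances do not depend on $F$. So (F3) applies.

*The forward implication.* Suppose that $gF=F'$ with $g\in\operatorname{Iso}(\mathbb U)$. Choose $h\in\operatorname{Iso}(P)$ with $ph=gp$. Then $h\times h$ maps each $O_i^F$ onto $O_i^{F'}$, and so maps $R_i^F$ onto $R_i^{F'}$. Thus $h$, together with $(i,x,y)\mapsto(i,hx,hy)$, is an isometry from $W_F$ onto $W_{F'}$.

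*The reverse implication.* Let $\Phi$ be an isometry from $W_F$ onto $W_{F'}$. In both spaces, $P$ is exactly the set of points having no point at distance $4$. Hence $h=\Phi|_P$ is an isometry of $P$ onto itself.

The $i$-th piece consists of the points at distance exactly $a_i$ from $P$. The points of $P$ nearest to $(i,x,y)$ are exactly $x$ and $y$. Therefore $\Phi(i,x,y)$ is $(i,hx,hy)$ or $(i,hy,hx)$. The relations are symmetric and the same argument applies to $\Phi^{-1}$, so $(h\times h)(R_i^F)=R_i^{F'}$ for all $i$. By (3),
$$\rho(phx,phy)=\rho(px,py),\qquad \rho(phx,F')=\rho(px,F).$$
Since $p$ and $h$ are onto, the first identity shows that $g(px)=p(hx)$ defines an element $g\in\operatorname{Iso}(\mathbb U)$. Since $F$ and $F'$ are closed, the second shows that $gF=F'$. ∎

**Proof of Theorem C.** The first assertion and the case $n=0$ follow from Proposition 4.1 and (F2).

For $n\ge1$, fix an $n$-dimensional cube of diameter at most $1$, using the Hilbert cube if $n=\infty$. Adjoin it to $W_F$ with all cross distances equal to $5$. This gives a Borel family of Polish metric spaces of dimension $n$. The cube is the only nontrivial connected component of each of them. So two of these spaces are isometric if and only if the corresponding spaces $W_F$ are isometric. ∎

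## 5. Distance sets that are dense near zero

The next lemma adapts the construction in [3, Proposition 5.9].

**Lemma 5.1.** *Suppose that $0\in A$ and that $A$ is dense in $(0,t)$. There is a strictly increasing subadditive function $\varphi:\mathbb Q_{\ge0}\to A\cap[0,t)$ with $\varphi(q)\le q$ for all $q$.*

*Proof.* Set $\varphi(0)=0$ and treat the positive rationals one at a time. If $0=c_0<\dots<c_m$ have been treated, we require that $\varphi(c_m)<t$ and that the slopes
$$\lambda_i=\frac{\varphi(c_i)-\varphi(c_{i-1})}{c_i-c_{i-1}}$$
satisfy $1>\lambda_1>\dots>\lambda_m>0$.

Given a new rational $q$, let $y$ be the value at $q$ of the piecewise linear interpolation of the values chosen so far, continued as a constant after $c_m$. Then $0\le y<t$. For small enough $\varepsilon>0$, every choice of $\varphi(q)\in(y,y+\varepsilon)$ preserves the requirements. By density, we can make this choice in $A$.

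The resulting function is strictly increasing and concave on $\mathbb Q_{\geq 0}$, and $\varphi(q)\le q$. Concavity and $\varphi(0)=0$ imply that $\varphi(q)/q$ is nonincreasing for $q>0$. Hence $\varphi$ is subadditive. ∎

**Proof of Theorem A.** Choose $0<t<s$ in $A$ such that $A$ is dense in $(0,t)$. Take $\varphi$ from Lemma 5.1 and put $X_F=(W_F,\varphi\circ\Delta)$.

Since $\varphi$ is strictly increasing and subadditive, with $\varphi(0)=0$, this is a metric space. The metrics $\Delta$ and $\varphi\circ\Delta$ are uniformly equivalent, because $\varphi\circ\Delta\le\Delta$ and because $\varphi\circ\Delta<\varphi(q)$ implies $\Delta<q$. So $(X_F)$ is a Borel family of Polish metric spaces with $D(X_F)\subseteq A\cap[0,t)$. Since $\varphi$ is injective,
$$X_F\cong X_{F'}\iff F\mathrel{E_{\mathbb U}}F'.$$

It remains to realize every distance in $A$. Let $X_F'$ consist of two disjoint copies of $X_F$, with all cross distances equal to $t$. By (F4), fix a pointed Polish metric space $(Y,\bar y)$ with $D(Y)=A\setminus\{t\}$. Put
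$$X_F''=X_F'\oplus_sY.$$
By (F5), this is a Borel family and $D(X_F'')=A$.

All distances in $X_F'$ are less than $s$. So the distance between $x\in X_F'$ and $y\in Y$ is $\max\{d_Y(y,\bar y),s\}$, which does not depend on $x$. Hence $X_F\cong X_{F'}$ implies $X_F''\cong X_{F'}''$.

Conversely, $X_F'$ is exactly the set of points of $X_F''$ that have some point at distance $t$. The open ball of radius $t$ about any such point is a copy of $X_F$. Hence $X_F''\cong X_{F'}''$ implies $X_F\cong X_{F'}$.

We have shown that $E_{\mathbb U}\le_B{\cong_A^\star}\le_B{\cong_A}\le_B{\cong}$. The theorem follows from (F2). ∎

## 6. The complexity of the classes

We use a parametrized realization of analytic sets as sets of distances. It extends the tree construction of [3, Section 4]; compare also [6]. For $S\subseteq2^\omega\times\mathbb R$, write $S_\alpha=\{x:(\alpha,x)\in S\}$.

**Lemma 6.1.** *Let $r_0>r_1>\cdots$ converge to $0$. Let $I\subseteq(r_0,\infty)$ be a closed interval of length at most $r_0$, let $Q\subseteq I$ be countable and nonempty, and let $S\subseteq2^\omega\times\overline Q$ be analytic. Then there is a Borel family $(X_\alpha)_{\alpha\in2^\omega}$ of Polish metric spaces with*
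$$S_\alpha\subseteq D(X_\alpha)\subseteq S_\alpha\cup Q\cup\{0,r_0,r_1,\dots\}.$$

*Proof.* Call a finite or infinite sequence $(q_0,q_1,\dots)$ in $Q$ *fast* if $|q_i-q_j|\le r_{i+1}/2$ whenever $i<j$. Give $Q^\omega$ the product of the discrete topologies. The infinite fast sequences form a closed subset of $Q^\omega$. On this set the real limit is a continuous function with range $\overline Q$. Hence
$$\{(\alpha,q): q\text{ is an infinite fast sequence and }\lim q\in S_\alpha\}$$
is analytic. It is thus the projection of the set of branches of a nonempty tree $T$ on $2\times Q\times\omega$. After deleting nodes, we may assume that the $Q$-part of every node is fast.

Let $T_\alpha$ be the section of $T$ at $\alpha$, a tree on $Q\times\omega$, and let $[T_\alpha]$ be its set of branches. For distinct $x,y\in T_\alpha\cup[T_\alpha]$ put $d(x,y)=r_n$, where $n$ is the length of their longest common initial segment. This is a complete ultrametric, and $T_\alpha$ is dense.

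Define $\lambda(x)\in I$ as follows. If $x$ is a nonempty node, $\lambda(x)$ is its last $Q$-entry. If $x$ is a branch, $\lambda(x)$ is the limit of its $Q$-entries. For the empty node, use a fixed element of $Q$. We claim that
$$|\lambda(x)-\lambda(y)|\le d(x,y)\le\lambda(x)+\lambda(y).$$
The second inequality holds because $I\subseteq(r_0,\infty)$. For the first, let $d(x,y)=r_n$. If $n=0$, use the bound on the length of $I$. If $n\ge1$, both values lie within $r_n/2$ of the common entry $q_{n-1}$.

We can therefore form $X_\alpha$ by adjoining one point at distance $\lambda(x)$ from each $x$. Since $\lambda(T_\alpha)\subseteq Q$ and $\lambda([T_\alpha])=S_\alpha$, the required inclusions hold. The family is Borel by (F3). ∎

**Proof of Theorem F.** The set $A$ and the relation $r\in D(X)$ are analytic, so both classes are $\mathbf\Pi^1_2$. Fix a $\mathbf\Pi^1_2$ set $N\subseteq2^\omega$. We reduce it to the class in question.

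In both parts $A$ is uncountable, so $0$ is a limit point of $A$ by (F4). Choose $a>0$ such that $A\cap[a,\infty)$ is uncountable in part 1, and non-Borel in part 2. Choose $a>r_0>r_1>\cdots$ in $A$, converging to $0$. Cover $[a,\infty)$ by countably many closed subintervals of length $r_0$. For one of them, $I$, the set $A\cap I$ is uncountable in part 1, and non-Borel in part 2.

*Part 1.* By the perfect set theorem for analytic sets, $A\cap I$ contains a Cantor set $K$. Choose a Cantor set $L\subseteq K$ that is nowhere dense in $K$, and a countable dense subset $Q$ of $K\setminus L$. Then $L\subseteq\overline Q$.

Since $N$ is $\mathbf\Pi^1_2$, there is an analytic set $S\subseteq2^\omega\times L$ such that $\alpha\in N$ if and only if $S_\alpha=L$. Take $(X_\alpha)$ from Lemma 6.1. By (F4), fix $Y$ with $D(Y)=A\setminus L$. Then
$$D(X_\alpha\oplus_{r_0}Y)=S_\alpha\cup(A\setminus L).$$
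This set equals $A$ exactly when $\alpha\in N$. So $N$ reduces to $\mathcal M_A^\star$.

*Part 2.* Let $Q$ be a countable dense subset of $A\cap I$. The set $C=\overline Q\setminus A$ is coanalytic. It is not Borel, because $\overline Q\setminus C=A\cap I$.

The set of well-orders of $\omega$ is $\mathbf\Pi^1_1$-complete [11]. So there is a Borel map $x\mapsto U_x$ from $\overline Q$ to the linear orders on $\omega$ such that $x\in C$ if and only if $U_x$ is a well-order. For each $\xi<\omega_1$, the well-orders of type less than $\xi$ form a Borel set. Since $C$ is not Borel, the order types of $U_x$ for $x\in C$ are unbounded in $\omega_1$.

Similarly, there is a Borel family of linear orders $(L_{\alpha,\beta})_{\alpha,\beta\in2^\omega}$ on $\omega$ such that
$$\alpha\notin N\iff\exists\beta\ (L_{\alpha,\beta}\text{ is a well-order}).$$
Define the analytic set
$$S=\{(\alpha,x)\in2^\omega\times\overline Q:\exists\beta\ (L_{\alpha,\beta}\text{ order-embeds into }U_x)\}.$$
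If $S_\alpha$ meets $C$, then some $L_{\alpha,\beta}$ embeds into a well-order, so $\alpha\notin N$. Conversely, if $\alpha\notin N$, the unboundedness of the order types shows that $S_\alpha$ meets $C$. Thus $\alpha\in N$ if and only if $S_\alpha\subseteq A$.

For the family given by Lemma 6.1, the condition $S_\alpha\subseteq A$ is equivalent to $D(X_\alpha)\subseteq A$. So $N$ reduces to $\mathcal M_A$. ∎
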